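# Estimating the regularity index of a Harris chain without regeneration times: asymptotic normality and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertail, Clémençon and Fernández proved that a tail-index estimator is consistent for the index β of a null recurrent Markov chain with a known atom. They left open its asymptotic normality, and the case of chains without an atom. We settle both questions. For every β-regular Harris chain with 0 < β < 1, an explicit statistic of the visit times to a special set is asymptotically normal, with variance $2^{-\beta}\beta(1-\beta)$. It needs no atom, no splitting and no estimate of the transition kernel. We also prove finite-sample bounds and determine the minimax and adaptive rates for estimating β.

## 1. Setting and previous results

Let $(X_t)_{t\ge0}$ be a Harris recurrent chain on a countably generated space, with invariant measure $\mu$. The initial law is arbitrary unless specified. A set $D$ with $0<\mu(D)<\infty$ is *special* if
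$$\sup_x E_x\sum_{t=1}^{\tau_A}1_D(X_t)<\infty\quad\text{whenever }\mu(A)>0,$$
where $\tau_A=\inf\{t\ge1:X_t\in A\}$. Atoms and small sets of positive measure are special [N].

Fix a special set $D$ and put $\nu=\mu(\cdot\cap D)/\mu(D)$. Let $T_0<T_1<\cdots$ be the times $t\ge0$ at which $X_t\in D$. Put $S_k=T_k-T_{k-1}$ and $N_n=\#\{k:T_k\le n\}$. For $\Re z>0$, define
$$G(t)=\sum_{0\le j\le t}P_\nu(X_j\in D),\qquad U(z)=\sum_{j\ge0}e^{-zj}P_\nu(X_j\in D),$$
and write $v(m)=U(1/m)$ and $a_n=v(n)$. Recurrence gives $v(m)\to\infty$.

The chain is *β-regular* if $G$ is regularly varying with index $\beta\in[0,1]$. This property does not depend on the special set or on the initial law used to define $G$ [N, Theorem 7.3], so it is the definition used in [BCF]. The problem is to estimate β from $X_0,\dots,X_n$.

The best previous results that I know are the following.

* **General chains.** The estimator $\log N_n/\log n$ of Karlsen and Tjøstheim [KT] is consistent. Its error is of order $1/\log n$ even when $G(t)\sim ct^\beta$ [BCF, Theorem 3.1].
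* **Chains with a known atom $D$.** Let $J_n(m)=\#\{1\le k<N_n:S_k>m\}$. For $0<\beta<1$, the estimator $\log(J_n(m)/J_n(em))$ is strongly consistent for thresholds $m=m(N_n)\to\infty$ with $v(m)=o(N_n/\log N_n)$. It also satisfies a deviation bound [BCF, Theorem 3.2 and Proposition 3.4]. Asymptotic normality is left open in their Remark 4, and non-atomic chains with unknown kernel in their Section 3.5.
* **Other models.** Mixed normality is known in parametric null recurrent diffusion models [HK, HZ]. For i.i.d. samples, the minimax rate for a tail index is due to Hall and Welsh [HW]. The $\log\log n$ cost of adaptation is due to Carpentier and Kim [CK].

The estimator of [BCF] cannot simply be applied to a non-atomic special set, because its return times need not have a regularly varying tail. For an example, let the chain run through $(\ell,0),\dots,(\ell,\ell-1)$ and then draw a new $\ell$, with $P(\ell>x)\sim x^{-\beta}$. Put $x_j=2^{4^j}$. Let $D$ consist of all states $(\ell,0)$, together with $(\ell,\lfloor\ell/2\rfloor)$ for $\ell\in\bigcup_j(x_j^{1/2},x_j]$. The chain is β-regular and $D$ is special, but $P_\nu(S_1>x_j/2)/P_\nu(S_1>x_j)$ tends to $1$ rather than $2^\beta$.

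## 2. New results

We use all pairs of visits. Put
$$\hat U_N(z)=\frac1N\sum_{0\le i\le k<N}e^{-z(T_k-T_i)},\qquad b_N(m)=-\frac{\hat U_N'(1/m)}{m\,\hat U_N(1/m)},\qquad \beta(m)=-\frac{U'(1/m)}{m\,U(1/m)}.$$
The estimator and its observable effective sample size are
$$\hat\beta_n(m)=b_{N_n}(m)=\frac{\sum_{i\le k<N_n}\frac{T_k-T_i}{m}\,e^{-(T_k-T_i)/m}}{\sum_{i\le k<N_n}e^{-(T_k-T_i)/m}},\qquad \kappa_n(m)=\frac{N_n}{\hat U_{N_n}(1/m)}.$$
This is a smoothed correlation dimension of the set of visit times, in the spirit of Grassberger and Procaccia [GP].

For a β-regular chain, Karamata's Tauberian theorem shows that $v$ is regularly varying with index β. Since $U$ is convex, derivatives converge too:
$$U(x/m)/v(m)\to x^{-\beta}\quad\text{in }C^1_{\rm loc}(0,\infty)\text{ as }m\to\infty.\tag{1}$$
In particular $\beta(m)\to\beta$.

Call a window $\hat m_n$ *admissible* if $\hat m_n=(1+o_P(1))c_nN_n^\alpha$, where $\alpha\ge0$ and $c_n>0$ are deterministic, and $m_n:=c_na_n^\alpha$ satisfies $m_n\to\infty$ and $m_n/n\to0$. This covers every deterministic window with $1\ll m_n\ll n$. When $0<\beta<1$, it also covers $N_n^\alpha$ for $0<\alpha\le1$.

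Let $(\sigma_t)$ be the stable subordinator with $Ee^{-\lambda\sigma_t}=e^{-t\lambda^\beta}$. Let $\Lambda=\inf\{t:\sigma_t>1\}$, a Mittag-Leffler variable.

**Theorem 1 (asymptotic normality).** Let the chain be β-regular with $0<\beta<1$, and let $\hat m_n$ be admissible. Then
$$\Big(\sqrt{\kappa_n(\hat m_n)}\,\big(\hat\beta_n(\hat m_n)-\beta(\hat m_n)\big),\ \frac{v(m_n)}{v(n)}\kappa_n(\hat m_n)\Big)\Rightarrow(\xi,\Lambda^{1-\alpha\beta}),$$
where $\xi\sim\mathcal N\big(0,\,2^{-\beta}\beta(1-\beta)\big)$ is independent of $\Lambda$.

Thus $\hat\beta_n\pm1.96\,(2^{-\hat\beta_n}\hat\beta_n(1-\hat\beta_n)/\kappa_n)^{1/2}$ is an asymptotic 95% interval for β whenever the bias $\beta(\hat m_n)-\beta$ is $o_P(\kappa_n^{-1/2})$.

Below, $K\ge1$ is the constant of Lemma 1. It is finite for every special set.

**Theorem 2 (finite samples and strong consistency).**

(a) For each $p\ge4$ there is $C_p$, depending only on $p$, with the following property. For every Harris chain and initial law, and all $N\ge1$, $0<x\le1$ and $m$ with $v(m)\ge K^2$,
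$$P\Big(\max_{N\le j\le2N}\ \sup_{m\le m'\le2m}\Big\{|b_j(m')-\beta(m')|+\Big|\frac{\hat U_j(1/m')}{v(m')}-1\Big|\Big\}>x\Big)\le C_p\Big(\frac{v(m)}{Nx^2}\Big)^{p/2}.$$

(b) Let the chain be β-regular with $0\le\beta\le1$, and let $\varepsilon>0$. Let $\hat m_n$ be any random windows such that, almost surely,
$$\hat m_n\to\infty,\qquad\log\hat m_n=O(\log N_n),\qquad v(\hat m_n)=O\big(N_n/(\log N_n)^{\varepsilon}\big).$$
Then $\hat\beta_n(\hat m_n)\to\beta$ almost surely. Since $v(m)\le1+m$, this applies to $\hat m_n=N_n^\alpha$ for $0<\alpha<1$.

For optimal rates, fix $0<\beta_0<\beta_1<1$, $0<\rho_0<\rho_1\le1$ and $B\ge3$. Let $\mathcal C(\beta,\rho)$ be the class of pairs (Harris chain, special set), started from $\nu$, such that $K\le B$ and, for some $c\in[1/B,B]$,
$$|G(t)-ct^\beta|\le Bt^{\beta-\rho}\qquad(t\ge1).$$
For a set $I$ of values of ρ and a rate $r_n(\beta,\rho)$, put
$$\mathcal R_n(\check\beta,x)=\sup_{\beta\in[\beta_0,\beta_1],\ \rho\in I}\ \sup_{\mathcal C(\beta,\rho)}P\big(|\check\beta-\beta|>x\,r_n(\beta,\rho)\big).$$
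Call $r_n$ *optimal over $I$* if both of the following hold.

* Some estimators satisfy $\lim_{x\to\infty}\limsup_n\mathcal R_n(\check\beta_n,x)=0$.
* For some $x>0$, $\liminf_n\inf_{\check\beta}\mathcal R_n(\check\beta,x)>0$. The infimum is over all estimators based on $D$ and $X_0,\dots,X_n$.

**Theorem 3 (optimal rates).**

(a) For known $\rho\in[\rho_0,\rho_1]$, the rate $n^{-\beta\rho/(\beta+2\rho)}$ is optimal over $I=\{\rho\}$.

(b) The rate $(n^{-\beta}\log\log n)^{\rho/(\beta+2\rho)}$ is optimal over $I=[\rho_0,\rho_1]$.

The last theorem concerns the estimator of [BCF] itself.

**Theorem 4.** In the setting of Theorem 1, let $D$ be an atom and put $\bar F(x)=P(S_1>x)$. Then
$$\Big(\sqrt{J_n(\hat m_n)}\Big(\log\frac{J_n(\hat m_n)}{J_n(e\hat m_n)}-\log\frac{\bar F(\hat m_n)}{\bar F(e\hat m_n)}\Big),\ \frac{J_n(\hat m_n)}{a_n\bar F(m_n)}\Big)\Rightarrow(\xi',\Lambda^{1-\alpha\beta}),$$
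where $\xi'\sim\mathcal N(0,e^\beta-1)$ is independent of $\Lambda$.

For $\hat m_n=N_n$, the fluctuations have order $n^{-\beta(1-\beta)/2}$ up to a slowly varying factor. This is the exponent predicted in [BCF, Remark 4].

**Example.** The standard Gaussian random walk has no atom, and [BCF] treat it by simulation, using the known kernel. Take $D=[-1,1]$. Then $P_\nu(X_t\in D)=2(2\pi t)^{-1/2}+O(t^{-3/2})$, so $\beta=\rho=1/2$. By Theorem 1 and the bias bound (7) below, $\hat\beta_n(n^{1/3})=1/2+O_P(n^{-1/6})$. The confidence interval above is valid with $\hat m_n=N_n$.

## 3. A martingale decomposition

Put $Y_k=X_{T_k}$, and let $\mathcal F_k$ be the history up to time $T_k$. For $x\in D$, let
$$Q_zh(x)=E_x[e^{-zS_1}h(Y_1)],\qquad Q=Q_0,\qquad u_z(x)=E_x\sum_{k\ge0}e^{-zT_k}.$$
Then $u_z=1+Q_zu_z$ and $\nu(u_z)=U(z)$. The law $\nu$ is $Q$-invariant [MT, Chapter 10]. For real $s>0$, put $\bar u_s=\sup_Du_s$.

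**Lemma 1.** There is $K\ge1$ such that every bounded measurable $h:D\to\mathbb C$ can be written as $h-\nu(h)=g-Qg$ with $\|g\|_\infty\le K\|h\|_\infty$. Consequently
$$\Big\|\frac1\ell\sum_{k<\ell}Q^kh-\nu(h)\Big\|_\infty\le\frac{2K}\ell\|h\|_\infty.\tag{2}$$

*Proof.* Since $D$ is special, $Y$ hits each set of positive ν-measure in uniformly bounded expected time. The same holds for the aperiodic kernel $\tilde Q=(I+Q)/2$. Apply this to a small set of $\tilde Q$ of positive measure. An aperiodic chain that hits a small set in uniformly bounded expected time is uniformly geometrically ergodic [MT, Theorem 16.0.2]. So we may take $g=\frac12\sum_{k\ge0}(\tilde Q^kh-\nu(h))$. The bound (2) follows by telescoping. ∎

**Lemma 2.**

(a) $\bar u_s-U(s)\le4\sqrt{K\bar u_s}$. Hence $\bar u_s\le2U(s)+16K$, and $\bar u_s\sim U(s)$ as $s\downarrow0$.

(b) $\epsilon(s):=\sup_{k\ge0}\|u_s(Y_k)/U(s)-1\|_2\to0$ as $s\downarrow0$.

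*Proof.* (a) From $u_s\le1+Qu_s$ we get $u_s\le k+Q^ku_s$. Averaging over $k<\ell$ and using (2) gives $\bar u_s\le\ell+U(s)+2K\bar u_s/\ell$. Take $\ell=\lceil\sqrt{K\bar u_s}\rceil$.

(b) Put $w=\bar u_s-u_s$. Then $0\le w\le\bar u_s$ and $Qw\le w+1$, and $\nu(w)=o(\bar u_s)$ by (a). Fix $\ell$. For $k\ge\ell$, (2) gives
$$Ew(Y_k)\le\ell+\frac1\ell\sum_{j=k-\ell}^{k-1}Ew(Y_j)\le\ell+\nu(w)+\frac{2K\bar u_s}\ell.$$
For $k<\ell$, the inequality $u_s\ge Q_s^\ell u_s$ gives
$$Ew(Y_k)\le\ell+Ew(Y_0)\le\ell+Ew(Y_\ell)+\bar u_sE\big(1-e^{-s(T_\ell-T_0)}\big).$$
So $\limsup_{s\downarrow0}\sup_kEw(Y_k)/\bar u_s\le2K/\ell$ for every $\ell$. Since $0\le w/\bar u_s\le1$, convergence in $L^2$ follows. ∎

Define
$$W_k(z)=\sum_{i=0}^ke^{-z(T_k-T_i)},\qquad d_{k+1}(z)=e^{-zS_{k+1}}u_z(Y_{k+1})-u_z(Y_k)+1,$$
and $M_N(z)=\sum_{k<N}W_k(z)d_{k+1}(z)$. Since $u_z=1+Q_zu_z$, the sequence $M_N(z)$ is an $(\mathcal F_N)$-martingale.

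Put $H_k=(W_k-1)u_z(Y_k)$, so that $H_0=0$. The recursion $W_{k+1}=1+e^{-zS_{k+1}}W_k$ gives
$$W_kd_{k+1}=H_{k+1}-H_k+W_k-u_z(Y_k).\tag{3}$$
Since $N\hat U_N=\sum_{k<N}W_k$, summing (3) gives
$$N\big(\hat U_N(z)-U(z)\big)=M_N(z)+R_N(z),\qquad R_N=\sum_{k<N}\big(u_z(Y_k)-U(z)\big)-H_N.\tag{4}$$

**Lemma 3.** Let $s>0$, $0<\lambda\le1$, $\Re z\ge\lambda s$ and $p\ge4$. Let $N\ge\ell$ be integers with $\ell\ge2\bar u_s$. With $C$ depending only on $p$ and λ, for all $k\ge0$:

(i) $\|u_z\|_\infty+\|W_k(z)\|_p\le C\ell$;

(ii) $\big\|\max_{j\le N}|M_{k+j}(z)-M_k(z)|\big\|_p\le C\sqrt{N\ell^3}$;

(iii) $\big\|\max_{j\le N}|R_j(z)|\big\|_p\le C\sqrt{N\ell^3}\,\big(K\ell^{-1/2}+(\ell/N)^{1/4}\big)$.

*Proof.* (i) For $x\in D$ we have $\ell E_xe^{-sT_\ell}\le u_s(x)\le\ell/2$. Jensen's inequality gives $E_xe^{-\lambda sT_\ell}\le2^{-\lambda}$. Hence $|u_z|\le\ell/(1-2^{-\lambda})$.

Next, $|W_k(z)|\le W_k(\lambda s)$, which is at most $\ell$ for $k<\ell$. Also
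$$W_{k+\ell}(\lambda s)\le\ell+e^{-\lambda s(T_{k+\ell}-T_k)}W_k(\lambda s).$$
Conditioning on $\mathcal F_k$ gives $\|W_{k+\ell}(\lambda s)\|_p\le\ell+2^{-\lambda/p}\|W_k(\lambda s)\|_p$. Now iterate.

(ii) By (3) and (i), an increment of $M$ over at most $\ell$ steps has $L^p$ norm at most $C\ell^2$. Cut the $N$ steps into $\lceil N/\ell\rceil$ such blocks. The Burkholder and Minkowski inequalities give $\|M_{k+N}-M_k\|_p\le C\ell^2\sqrt{N/\ell}$. Doob's inequality gives the maximal version.

(iii) We have $\max_{j\le N}|W_j(z)|\le\ell+\max_{i\le N/\ell}W_{i\ell}(\lambda s)$. Therefore $\|\max_{j\le N}|H_j|\|_p\le C\ell^2(N/\ell)^{1/p}$, which gives the second term.

By Lemma 1 with $h=u_z$, the sum in $R_j$ equals $g(Y_0)-g(Y_j)$ plus a martingale with increments $g(Y_{k+1})-Qg(Y_k)$. Here $\|g\|_\infty\le CK\ell$. Its maximum over $j\le N$ thus has $L^p$ norm at most $CK\ell\sqrt N$. ∎

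## 4. Proof of Theorem 2

(a) Put $s=1/m$, $v=v(m)$ and $\ell=\lceil36v\rceil$. Lemma 2 gives $\bar u_s\le18v$. We may assume $2N\ge\ell$, since otherwise the claim is trivial for large $C_p$.

On the circle $|z-s|=3s/4$, Lemma 3 and (4) give
$$|U(z)|\le Cv,\qquad\Big\|\max_{N\le j\le2N}|\hat U_j(z)-U(z)|\Big\|_p\le C_pv\sqrt{v/N}.$$
Let
$$\Delta=\max_{N\le j\le2N}\ \sup_{s/2\le s'\le s}\big(|\hat U_j-U|(s')+s'|\hat U_j'-U'|(s')\big).$$
Cauchy's formula and Minkowski's inequality give $\|\Delta\|_p\le C_pv\sqrt{v/N}$. Cauchy's formula also gives $s'|U'(s')|\le Cv$ on $[s/2,s]$, where $U(s')\ge v$. Hence, on $\{\Delta\le v/2\}$, the quantity in the theorem is at most $C\Delta/v$. Markov's inequality finishes the proof.

(b) Apply (a) with $N=2^i$ and $m=2^j$, for all pairs with $0\le j\le i^2$ and $K^2\le v(2^j)\le2^ii^{-\varepsilon/2}$. For fixed $x$ and $p>\max(4,12/\varepsilon)$, the probabilities are summable. Almost surely, $(N_n,\hat m_n)$ eventually lies in one of the corresponding dyadic boxes, with $i\to\infty$. By Borel–Cantelli, $\hat\beta_n(\hat m_n)-\beta(\hat m_n)\to0$. Now use (1). ∎

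## 5. Proof of Theorem 1

In this section the chain is β-regular with $0<\beta<1$. Put $v_n=v(m_n)$. Then $v_n\to\infty$ and $a_n/v_n\to\infty$.

### 5.1 The covariance

Define
$$\Psi(x,y)=\frac{2+(x/y)^\beta+(y/x)^\beta}{(x+y)^\beta}-x^{-\beta}-y^{-\beta}.$$

**Lemma 4.** Fix $x,y>0$ and put $s=x/m_n$, $t=y/m_n$. Let $k$ and $N$ be deterministic integers depending on $n$, with $N/v_n\to\infty$. Then, in $L^1$,
$$\frac{E\big[(M_{k+N}(s)-M_k(s))(M_{k+N}(t)-M_k(t))\mid\mathcal F_k\big]}{Nv_n^3}\to(xy)^{-\beta}\Psi(x,y).$$

*Proof.* Write $\mathcal A[V]=N^{-1}\sum_{i=k}^{k+N-1}E[V_i\mid\mathcal F_k]$. Inside $\mathcal A$, a function $h$ on $D$ stands for the sequence $h(Y_i)$. Write $U_r=U(r)$. All error terms are in $L^1$.

Suppose that adapted sequences satisfy $V_{i+1}=e^{-rS_{i+1}}V_i+c_{i+1}$. Then
$$V_i\,Q_rh(Y_i)=E[(V_{i+1}-c_{i+1})h(Y_{i+1})\mid\mathcal F_i].$$
Telescoping gives
$$\mathcal A[V\,(I-Q_r)h]=\mathcal A[c\,h]+O\big(N^{-1}\|h\|_\infty\sup_i\|V_i-c_i\|_1\big).\tag{5}$$
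By Lemma 2(b) and Cauchy–Schwarz, for $r\in\{s,t,s+t\}$ and any sequence $V$,
$$\mathcal A[Vu_r]=U_r\,\mathcal A[V]+o\big(v_n\sup_i\|V_i\|_2\big).\tag{6}$$
By Lemma 3(i), $W_i(s)$ and $W_i(t)$ are $O(v_n)$ in $L^4$, uniformly in $i$.

First apply (5) and (6) with $V=W(s)$, $c=1$, $r=s$ and $h=u_s$. Since $(I-Q_s)u_s=1$, we get $\mathcal A[W(s)]=U_s+o(v_n)$. The same holds for $t$.

Now let $V=W(s)W(t)$. It satisfies the recursion with $r=s+t$ and $c=W(s)+W(t)-1$. The choices $h=u_{s+t}$ and $h=u_su_t$ give
$$\mathcal A[V]=(U_s+U_t)U_{s+t}+o(v_n^2),$$
$$\mathcal A[V\,(I-Q_{s+t})(u_su_t)]=(U_s+U_t)U_sU_t+o(v_n^3).$$

Finally, $E[d_{i+1}(s)d_{i+1}(t)\mid\mathcal F_i]$ is the value at $Y_i$ of
$$Q_{s+t}(u_su_t)-(u_s-1)(u_t-1)=u_s+u_t-1-(I-Q_{s+t})(u_su_t).$$
So the conditional covariance, divided by $N$, equals
$$(U_s+U_t)^2U_{s+t}-(U_s+U_t)U_sU_t+o(v_n^3).$$
Divide by $v_n^3$ and use (1). ∎

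### 5.2 The random number of visits

Anscombe's theorem does not apply, because $N_n/a_n$ has a non-degenerate limit. Instead we prove that the martingale is asymptotically independent of $N_n$. The principle that Gaussian and stable limits are independent is classical for additive functionals [K, HL]. Here is the version for martingale arrays that we need.

**Lemma 5.** For each $n$, let $(L_{n,k})_{k\ge0}$ be an $\mathbb R^d$-valued $(\mathcal F_k)$-martingale starting at $0$. Put $Z_n(t)=L_{n,\lfloor a_nt\rfloor}$. Suppose there are a matrix Σ and a constant $C$ such that, for all $t\ge0$ and $h>0$, the increment $\Delta=Z_n(t+h)-Z_n(t)$ satisfies
$$E[\Delta\Delta^{\mathsf T}\mid\mathcal F_{\lfloor a_nt\rfloor}]\to h\Sigma\ \text{ in }L^1,\qquad\limsup_nE|\Delta|^4\le Ch^2.$$
Then $\big(\sqrt{a_n/N_n}\,L_{n,N_n},\,N_n/a_n\big)$ converges in law to $\mathcal N(0,\Sigma)\otimes\operatorname{Law}(\Lambda)$.

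*Proof. Step 1: the clock.* Let $k=\lfloor a_nt\rfloor$ and $r=\lambda/n$ with $\lambda>0$. Put $g_j=E[e^{-r(T_{k+j}-T_k)}\mid\mathcal F_k]$. Evaluate the identity $u_r=\sum_{i<j}Q_r^i1+Q_r^ju_r$ at $Y_k$ and divide by $U(r)$. Lemma 2(b) gives
$$\Big\|g_j+\frac1{U(r)}\sum_{i<j}g_i-1\Big\|_1\le2\epsilon(r).$$
The sequence $(1-1/U(r))^j$ satisfies this equation with no error. By the discrete Gronwall inequality,
$$\|g_j-(1-1/U(r))^j\|_1\le2\epsilon(r)e^{j/U(r)}.$$
Put $\eta=\exp(-\lambda(T_{\lfloor a_n(t+h)\rfloor}-T_k)/n)$. Since $U(r)\sim\lambda^{-\beta}a_n$, we obtain $E[\eta\mid\mathcal F_k]\to e^{-h\lambda^\beta}$ in $L^1$. This is trivial for $\lambda=0$.

*Step 2: joint convergence.* Let $\chi=e^{i\theta\cdot\Delta}$ and $h\le1$. Taylor's formula and the hypotheses give
$$\limsup_n\big\|E[\chi\mid\mathcal F_k]-1+\tfrac h2\theta^{\mathsf T}\Sigma\theta\big\|_1\le Ch^{3/2}.$$
Hölder's inequality and Step 1 give
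$$\limsup_nE|(1-\chi)(1-\eta)|\le\limsup_n|\theta|\,\|\Delta\|_4\,(E(1-\eta))^{3/4}\le Ch^{5/4}.$$
Since $\chi\eta=\chi+\eta-1+(1-\chi)(1-\eta)$, it follows that
$$\limsup_n\big\|E[\chi\eta\mid\mathcal F_k]-e^{-h(\theta^{\mathsf T}\Sigma\theta/2+\lambda^\beta)}\big\|_1\le Ch^{5/4},$$
with $C$ independent of $t$ and $h$.

Consider the joint Fourier–Laplace transform of the increments of $(Z_n(t),T_{\lfloor a_nt\rfloor}/n)$ between finitely many rational times. Subdivide into $O(1/h)$ cells of length $h$. Condition successively, starting from the last cell. All factors have modulus at most one, so the total limiting error is $O(h^{1/4})$.

The transform does not depend on $h$, so we may let $h\to0$. Also $T_0/n\to0$. Thus the finite-dimensional laws at rational times converge to those of $(Z,\sigma)$, where $Z$ is a Brownian motion with covariance Σ, independent of σ.

*Step 3: the random index.* By Doob's inequality, for all $R\ge1$ and $x>0$,
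$$\limsup_nP\Big(\max_{jh\le R}\ \sup_{0\le t\le h}|Z_n(jh+t)-Z_n(jh)|>x\Big)\le CRh/x^4.$$
Hence $Z_n\Rightarrow Z$ locally uniformly. Moreover $\{N_n/a_n\le t\}=\{T_{\lfloor a_nt\rfloor}>n\}$ and $P(\sigma_t=1)=0$. So Step 2 gives $(Z_n,N_n/a_n)\Rightarrow(Z,\Lambda)$, with independent components.

By continuous mapping, $L_{n,N_n}=Z_n(N_n/a_n)\Rightarrow Z(\Lambda)$ jointly with $N_n/a_n$. Given Λ, the vector $Z(\Lambda)/\sqrt\Lambda$ has law $\mathcal N(0,\Sigma)$. ∎

### 5.3 Conclusion

Consider the random holomorphic function
$$\zeta_n(z)=\sqrt{\frac{N_n}{v_n^3}}\,(\hat U_{N_n}-U)(z/m_n)=\frac{(M_{N_n}+R_{N_n})(z/m_n)}{\sqrt{N_nv_n^3}},\qquad\Re z>0.$$
We use Lemma 3 with $s=1/m_n$ and $\ell=\lceil2\bar u_s\rceil\sim2v_n$.

For $x_1,\dots,x_d>0$, the martingales $L_{n,k}=(M_k(x_i/m_n))_{i\le d}/\sqrt{a_nv_n^3}$ satisfy the hypotheses of Lemma 5, by Lemmas 4 and 3(ii). In particular $N_n/a_n$ is tight in $(0,\infty)$. Lemma 3(iii) then shows that the term $R_{N_n}$ is negligible.

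On the event $\{1/R\le N_n/a_n\le R\}$, Lemma 3 bounds $\zeta_n(z)$ in $L^1$, locally uniformly in $z$. By Cauchy's formula and Montel's theorem, $(\zeta_n)$ is tight in the space of holomorphic functions. Its restriction to the real axis is therefore tight in $C^1_{\rm loc}(0,\infty)$.

It follows that $(\zeta_n,N_n/a_n)\Rightarrow(\zeta,\Lambda)$. Here $\gamma(x)=x^\beta\zeta(x)$ is a centred Gaussian process with $C^1$ paths and covariance Ψ, independent of Λ.

Let $f_n(x)=U(x/m_n)/v_n$. By the definitions,
$$\hat\beta_n(m_n/x)-\beta(m_n/x)=-x\frac d{dx}\log\Big(1+\sqrt{\frac{v_n}{N_n}}\,\frac{\zeta_n(x)}{f_n(x)}\Big).$$
We have $v_n/N_n\to0$ in probability. By (1), $\kappa_n(m_n/x)=(N_n/v_n)(x^\beta+o_P(1))$ locally uniformly in $x$. Hence
$$\sqrt{\kappa_n(m_n/x)}\,\big(\hat\beta_n(m_n/x)-\beta(m_n/x)\big)\Rightarrow-x^{1+\beta/2}\gamma'(x),$$
locally uniformly in $x$ and jointly with $N_n/a_n$.

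On the diagonal, the numerator $2+(x/y)^\beta+(y/x)^\beta$ equals $4$, has zero gradient, and has mixed derivative $-2\beta^2/x^2$. Therefore
$$\operatorname{Var}\gamma'(x)=\partial_1\partial_2\Psi(x,x)=\frac{4\beta(\beta+1)}{(2x)^{\beta+2}}-\frac{2\beta^2}{x^2(2x)^\beta}=\frac{2^{-\beta}\beta(1-\beta)}{x^{2+\beta}}.$$
So the limit has law $\mathcal N(0,2^{-\beta}\beta(1-\beta))$ at every $x$.

Finally, evaluate at $x=m_n/\hat m_n=(1+o_P(1))(N_n/a_n)^{-\alpha}$ and condition on Λ. This gives both coordinates in Theorem 1. ∎

## 6. Proof of Theorem 3

Constants in this section are uniform over the classes considered.

### 6.1 Upper bounds

We have
$$U(s)=s\int_0^\infty e^{-st}G(t)\,dt,\qquad-sU'(s)=s\int_0^\infty(st-1)e^{-st}G(t)\,dt.$$
For $s\le1$, replacing $G(t)$ by $ct^\beta$ changes each expression by $O(s^{\rho-\beta})$. Hence, for $m\ge m_0$,
$$v(m)\asymp m^\beta,\qquad|\beta(m)-\beta|\le C_1m^{-\rho}.\tag{7}$$

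Next, $EN_n=G(n)\le2Bn^\beta$. Also $a_n\le k+\bar u_{1/n}Ee^{-T_k/n}$, so Lemma 2(a) gives
$$P(N_n\le k)\le2E(1-e^{-T_k/n})\le8\sqrt{K/a_n}+2k/a_n.$$
The event $\Omega_R=\{n^\beta/R\le N_n\le Rn^\beta\}$ therefore has probability uniformly close to one when $R$ and $n$ are large. It suffices to work on $\Omega_R$ with $R$ fixed.

**Known ρ.** Let $\tilde\beta=\log N_n/\log n$ and $\hat m=n^{\tilde\beta/(\tilde\beta+2\rho)}$. On $\Omega_R$ we have $|\tilde\beta-\beta|\le\log R/\log n$, so $\hat m\asymp m_*:=n^{\beta/(\beta+2\rho)}$. Thus $(N_n,\hat m)$ lies in one of a bounded number of deterministic dyadic boxes. Theorem 2(a) and (7) give, uniformly,
$$\hat\beta_n(\hat m)-\beta=O_P\big((m_*/n)^{\beta/2}+m_*^{-\rho}\big)=O_P\big(n^{-\beta\rho/(\beta+2\rho)}\big).$$

**Unknown ρ.** We combine the standard median-of-groups device with Lepski's method [L].

Fix an absolute constant $c_0>0$ with $C_4(4c_0)^2\le1/8$. Let $q$ be the least odd integer that is at least $24\log\log n$. Let $g$ be the largest power of two with $qg\le N_n$, and output $0$ if there is none. Split the first $qg$ visits into $q$ consecutive groups of size $g$.

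Let $\mathcal M$ be the set of powers of two in $[\log n,n]$. For $m\in\mathcal M$, compute $\hat U_g(1/m)$ and $b_g(m)\wedge1$ within each group. Let $U^*(m)$ and $b^*(m)$ be their medians over the groups. Put
$$\hat r(m)=\sqrt{2U^*(m)/(c_0g)},\qquad\mathcal I(m)=[b^*(m)-2\hat r(m),\,b^*(m)+2\hat r(m)].$$
Take the smallest $m\in\mathcal M$ for which $\bigcap_{m'\in\mathcal M,\,m'\ge m}\mathcal I(m')$ is nonempty. Let $\check\beta_n$ be the midpoint of that intersection.

For the analysis, first fix a deterministic $g$ with $c_0g>K^2$, and put $V(m)=\min(v(m),c_0g)$. Take $n$ so large that $v\ge K^2$ on $\mathcal M$. We claim that, conditionally on the history up to its first visit, each group satisfies
$$\tfrac12V(m)\le\hat U_g(1/m)\le144\,v(m),\qquad|b_g(m)\wedge1-\beta(m)\wedge1|\le\sqrt{V(m)/(c_0g)}\tag{8}$$
with probability at least $3/4$.

The upper bound on $\hat U_g$ fails with probability at most $1/8$, because $E_x\hat U_g(1/m)\le\bar u_{1/m}\le18v(m)$. The other two bounds together fail with probability at most $1/8$, as follows.

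* If $v(m)\le c_0g$, apply Theorem 2(a) with $p=4$ and $x=\frac12\sqrt{v(m)/(c_0g)}$.
* Otherwise the last bound in (8) is trivial. Choose $m'<m$ with $v(m')=c_0g$. Apply Theorem 2(a) at $m'$ with $x=1/2$, and use $\hat U_g(1/m)\ge\hat U_g(1/m')$.

This proves the claim. By the Azuma–Hoeffding inequality, a majority of groups satisfy (8), except with probability $e^{-q/8}\le(\log n)^{-3}$. In that case the medians satisfy (8) too. There are $O(\log^2n)$ pairs $(g,m)$, so this holds for all of them with probability $1-O(1/\log n)$.

Work on this event and on $\Omega_R$, so that $g\asymp n^\beta/\log\log n$. Let $m^\circ$ be the least $m\in\mathcal M$ with $C_1m^{-\rho}\le\sqrt{V(m)/(c_0g)}$. By (7), $m^\circ\asymp g^{1/(\beta+2\rho)}$.

By (7) and (8), $\beta\in\mathcal I(m)$ for all $m\ge m^\circ$ in $\mathcal M$. So both β and $\check\beta_n$ lie in $\mathcal I(m^\circ)$, and
$$|\check\beta_n-\beta|\le4\hat r(m^\circ)\le C\sqrt{v(m^\circ)/g}\le Cg^{-\rho/(\beta+2\rho)}.$$
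This is the rate claimed in (b).

### 6.2 Lower bounds

The testing scheme follows the i.i.d. case [HW, CK]. The new point is to construct alternatives whose Green functions can be controlled.

Put $\beta=\beta_1$. Let $\omega_n=1$ in case (a) and $\omega_n=\log\log n$ in case (b). For $\rho\in I$ and a small constant $\eta>0$, put
$$m=(n^\beta/\omega_n)^{1/(\beta+2\rho)},\qquad\delta=\eta m^{-\rho}=\eta\,r_n(\beta,\rho),\qquad\beta'=\beta-\delta,\qquad a=1-1/m.$$
Uniformly in ρ, we have $\delta\log n\to0$. Hence $m^\delta\to1$ and $r_n(\beta',\rho)\sim r_n(\beta,\rho)$. Take $n$ so large that $m\ge4$, $\delta\le\beta/4$ and $\beta'\ge\beta_0$.

**The chains.** Let $\Phi(z)=(1-z)^{\beta'}(1-az)^\delta$. This function is holomorphic off $[1,\infty)$ and is $O(|z|^\beta)$ at infinity. Collapse Cauchy's coefficient integral onto the cut and substitute $z=1/(1-y)$. For $k\ge1$ this gives
$$[z^k](1-\Phi)=\int_0^1y(1-y)^{k-1}h_\delta(y)\,dy,$$
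where
$$h_\delta(y)=\frac{\sin\big(\pi(\beta-\delta1_{y<1/m})\big)}\pi\,y^{\beta-1}(1-y)^{-\beta}\Big|1-\frac1{my}\Big|^\delta.$$
These coefficients are positive, and they sum to $\Phi(0)-\Phi(1)=1$. They define a law $F_\delta$, which is a mixture of geometric laws with mixing density $h_\delta$. The law $F_0$ is the Sibuya distribution.

Let $P_\delta$ be the law of the age chain of a renewal process with gap law $F_\delta$, started at $0$. Take $D=\{0\}$, so that $K=1$.

**Membership in $\mathcal C(\beta',\rho)$.** We have
$$\sum_tP_\delta(X_t=0)z^t=1/\Phi(z)=m^\delta(1-z)^{-\beta'}Ez^\Xi,$$
where Ξ is negative binomial. With $(\delta)_j$ the rising factorial,
$$P(\Xi=j)=m^{-\delta}a^j(\delta)_j/j!\le e\,\delta\,m^{-\delta}j^{\delta-1}e^{-j/m}\qquad(j\ge1).$$
Hence $E\,\Xi^\rho\le C\delta m^\rho=C\eta$.

It follows that $G(t)=m^\delta EG^0(t-\Xi)$, where $G^0(t)=\sum_{0\le j\le t}(\beta')_j/j!$. For $t\ge1$ and $k=\lfloor t\rfloor$, log-convexity of Γ gives
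$$\Gamma(1+\beta')G^0(t)=\Gamma(k+1+\beta')/k!\in[k^{\beta'},(k+1)^{\beta'}].$$
Put $c=m^\delta/\Gamma(1+\beta')$, which lies in $[1,1.2]$ for large $n$. Then $|m^\delta G^0(t)-ct^{\beta'}|\le2ct^{\beta'-1}$.

The summands of $G^0$ decrease, so
$$0\le G^0(t)-EG^0(t-\Xi)\le G^0(t)\,E\min(1,\Xi/t)\le C\eta\,t^{\beta'-\rho}.$$
Thus $|G(t)-ct^{\beta'}|\le3t^{\beta'-\rho}$ when η is small, and $P_\delta\in\mathcal C(\beta',\rho)$. The same calculation with $\delta=0$ gives $P_0\in\mathcal C(\beta,\rho)$.

**Divergence.** Write $h_\delta(y)/h_0(y)=\phi(my)$. For $w\ge2$ we have $|\phi(w)-1|\le C\delta/w$. For $w<2$,
$$|\phi(w)-1|\le C\delta\,w^{-\beta/4}\big(1+\big|\log|1-1/w|\big|\big).$$
Mixing does not increase the $\chi^2$ divergence. Therefore
$$\begin{aligned}\chi^2(F_\delta\|F_0)&\le C\delta^2m^{-\beta}\int_0^2w^{\beta/2-1}\big(1+\big|\log|1-1/w|\big|\big)^2dw+\frac{C\delta^2}{m^2}\int_{2/m}^1\frac{y^{\beta-3}}{(1-y)^\beta}\,dy\\&\le C\delta^2m^{-\beta}=C\eta^2\omega_nn^{-\beta}.\end{aligned}$$

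Let $k=\lceil20Bn^\beta\rceil$. Then $P_\delta(N_n>k)\le G(n)/k\le1/10$. For $A\in\sigma(X_0,\dots,X_n)$, the event $A\cap\{N_n\le k\}$ depends only on $S_1,\dots,S_k$. By Cauchy–Schwarz,
$$P_\delta(A)\le\frac1{10}+\sqrt{P_0(A)\,\big(1+\chi^2(F_\delta\|F_0)\big)^k}\le\frac1{10}+\sqrt{P_0(A)\,e^{\omega_n/2}},\tag{9}$$
provided η is small enough.

**Case (a).** For any estimator, let $A=\{|\check\beta-\beta'|<\delta/2\}$. Either $P_0(A)>1/8$, or (9) gives $P_\delta(A)\le0.6$. So under one of the two laws, the error is at least $\delta/2$ with probability at least $1/8$.

**Case (b).** As ρ ranges over $[\rho_0,\rho_1]$, the parameter δ takes at least $c'\log n$ values of the form $2^{-j}$. For these values, the events $A_\delta=\{|\check\beta-(\beta-\delta)|<\delta/4\}$ are disjoint. One of them has $P_0(A_\delta)\le1/(c'\log n)$. By (9), $P_\delta(A_\delta)\le1/10+O((\log n)^{-1/4})$. Under that law, the error is at least $\delta/4$ with probability at least $9/10-o(1)$.

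Since $\delta\sim\eta\,r_n(\beta',\rho)$, both lower bounds follow. ∎

## 7. Proof of Theorem 4

The $S_k$ are now i.i.d., and $U(s)=1/(1-Ee^{-sS_1})$. Karamata's theorem gives $\bar F(m)\sim1/(\Gamma(1-\beta)v(m))$. So $p_n=\bar F(m_n)$ satisfies $p_n\to0$ and $a_np_n\to\infty$. Put
$$L_{n,k}(x)=(a_np_n)^{-1/2}\sum_{i=1}^k\big(1_{\{S_i>m_nx\}}-\bar F(m_nx)\big).$$
For finitely many values of $x$, Lemma 5 applies with $\Sigma(x,y)=(x\vee y)^{-\beta}$. Indeed, the increments are independent of the past, and their fourth moments are $O(h^2+h/(a_np_n))$.

We next check equicontinuity in $x$. For $k=\lceil Ra_n\rceil$, the tail empirical process $L_{n,k}(\cdot)$ converges in law, locally uniformly on $(0,\infty)$, to a continuous process [R, Theorem 9.1]. Partial sums $\Sigma_j$ of i.i.d. vectors satisfy
$$P\Big(\max_{j\le k}\|\Sigma_j\|>t\Big)\le9P\big(\|\Sigma_k\|>t/30\big)$$
for any seminorm [MS, Corollary 4]. Apply this to the modulus of continuity in $x$ on a compact interval. It gives asymptotic equicontinuity uniformly in $k\le Ra_n$.

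Replacing $N_n$ by $N_n-1$ changes $L_{n,N_n}$ by at most $(a_np_n)^{-1/2}$. Hence, locally uniformly in $x$ and jointly with $N_n/a_n\Rightarrow\Lambda$,
$$\frac{J_n(m_nx)-(N_n-1)\bar F(m_nx)}{\sqrt{N_np_n}}\Rightarrow Z(x^{-\beta}),$$
where $Z$ is a standard Brownian motion independent of Λ. In particular, $J_n(m_nx)/(N_np_n)\to x^{-\beta}$ in probability, locally uniformly.

Expanding the logarithms, the first coordinate in Theorem 4 at threshold $m_nx$ converges to
$$x^{\beta/2}\big(Z(x^{-\beta})-e^\beta Z((ex)^{-\beta})\big).$$
This has law $\mathcal N(0,e^\beta-1)$ for every $x$. Evaluate at $x=\hat m_n/m_n\Rightarrow\Lambda^\alpha$ and condition on Λ. ∎
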